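\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\title{On a Universal Reducible Degeneration of Curves\\ and Soliton Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct one degenerating family of curves of genus $\lfloor n^2/4\rfloor$ whose quasi-periodic solutions of the KP-hierarchy tend to every $(n,k)$ soliton with prescribed spectral parameters, for all $k$, when only the divisor is varied. For real parameters the curves are M-curves, and their real isospectral tori converge to the set of all regular solitons. No family of smaller genus has either property. We also give a family in each smaller genus, determine its regular limits exactly, and show that they form a set of the largest possible dimension for every $k$.
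\end{abstract}

\section{Introduction}

An $(n,k)$ soliton of the KP-hierarchy is specified by spectral parameters $\lambda_1,\dots,\lambda_n$ and a point $A$ of the Grassmannian $\Gr(k,n)$. The regular ones come from the totally nonnegative Grassmannian, whose cells govern their wave patterns \cite{CK,Kbook,KW}. A quasi-periodic solution is specified by a curve and a divisor on it. When the curve degenerates, different divisors lead to different solitons, and even to different values of $k$. We ask how many solitons can be reached in this way from one family of curves.

Nakayashiki \cite{N}, following Abenda \cite{Ab}, considered hyperelliptic curves of genus $n-1$ tending to $y^2=\prod_{j=1}^n(x-\lambda_j)^2$. He computed the limits of the tau functions and found that this one family produces solitons of all types $k$. Its combinatorics is described in \cite{ACFM}. For each $k$, however, the solitons obtained depend on only $n-1$ parameters, while $\Gr(k,n)$ has dimension $k(n-k)$.

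Abenda and Grinevich \cite{AG1,AG2,AG3} associated a reducible degeneration of M-curves with each cell of the totally nonnegative Grassmannian, the genus in \cite{AG2} being the dimension of the cell. Kodama \cite{K24} and Ichikawa and Kodama \cite{IK} obtained each regular soliton as a limit of theta functions, using Schottky groups in \cite{IK}. In these constructions the curves are attached to a given cell, hence to a given $k$. For a general nodal degeneration, limits of theta functions are expressed as sums over Delaunay sets in \cite{AFMS,I1,I2}. Recently Kodama \cite{K26} raised the problem of finding solitons locally inside a quasi-periodic solution, and observed solitons with $n=4$, $k=1,2,3$ in an example of genus $3$.

Here we show that a single family produces all solitons, and we find its least genus. Let $d=(d_0,\dots,d_n)$ be nonnegative integers with $d_0=d_n=0$ and $|d_j-d_{j-1}|\leq1$. Let $\Gr^d(k,n)$ consist of the points represented by $n\times k$ matrices $A$ with
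\[
\operatorname{rank}(\text{first $j$ rows of $A$})+\operatorname{rank}(\text{last $n-j$ rows of $A$})\leq k+d_j\qquad\text{for all }j .
\]
We define explicit curves $X_\eps$ of genus $|d|=\sum_j d_j$, which depend only on $d$, $\{\lambda_i\}$ and $\eps$, and prove the following.
\begin{enumerate}\itemsep=0pt
\item[(i)] For every $k$ and every $A\in\Gr^d(k,n)$, the soliton of $A$ is a limit of solutions on $X_\eps$ as $\eps\to0$ (Theorem~\ref{main}).
\item[(ii)] If $\lambda_1<\dots<\lambda_n$ are real, then $X_\eps$ is an M-curve. The torus of its real regular solutions converges in the Hausdorff sense to the set of all regular solitons with $A\in\bigcup_k\Gr^d(k,n)$ (Theorem~\ref{haus}).
\item[(iii)] For any fixed sequence of curves of genus $g$, the solitons obtained by varying the divisors form a set of dimension at most $g$. It follows that the genus $|d|$ in (ii) is minimal (Theorem~\ref{bound}, Corollary~\ref{optimal}).
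\end{enumerate}
For $d_j=\min(j,n-j)$ the rank conditions always hold, and $|d|=\lfloor n^2/4\rfloor$. Thus the genus which \cite{AG2} uses for the single value $k=\lfloor n/2\rfloor$ suffices for all $k$ and all cells at once, including singular and complex solitons. Moreover one quasi-periodic solution of this genus displays every regular soliton with the given $\lambda_i$, to any prescribed accuracy, among its translates (Corollary~\ref{single}).

The main point is a factorization of all points of $\bigcup_k\Gr^d(k,n)$, up to closure, along one fixed word of length $|d|$. Each letter of the word becomes a handle of the curve. The divisor decides whether this handle acts as an upper or as a lower triangular matrix, and it also decides $k$.

Section~\ref{s2} contains the facts we need on solitons, and Section~\ref{s3} the factorization. The curves are defined and their periods are estimated in Section~\ref{s4}. Their tau functions are written down in Section~\ref{s5}. Statements (i), (ii) and (iii) are proved in Sections~\ref{s6}, \ref{s7} and~\ref{s8} respectively.

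\section{$(n,k)$ solitons}\label{s2}

\subsection{KP-hierarchy}
Let $x=(x_1,x_2,\dots)$ and $[w]=(w,w^2/2,w^3/3,\dots)$. We use the KP-hierarchy in the bilinear form \cite{DJKM}
\begin{equation}\label{KP}
\oint \ee^{\sum_j(x_j-x_j')\zeta^j}\,\tau\big(x-[\zeta^{-1}]\big)\,\tau\big(x'+[\zeta^{-1}]\big)\frac{\dd\zeta}{2\pi{\rm i}}=0 .
\end{equation}
For a solution $\tau$, the function $u=2\partial_{x_1}^2\log\tau$ solves the KP equation. Multiplication of $\tau$ by $c\exp\big(\sum_j l_jx_j\big)$, $c\neq0$, is called a gauge transformation. It preserves \eqref{KP} and $u$.

We say that tau functions converge if, for each $M$, their restrictions to $x_{M+1}=x_{M+2}=\dots=0$ converge locally uniformly on $\C^M$. This topology is metrizable. Equation \eqref{KP} is a system of quadratic equations, each in finitely many Taylor coefficients of $\tau$, so a limit of solutions is a solution.

\subsection{Solitons}
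Throughout the paper $\lambda_1,\dots,\lambda_n$ are fixed distinct complex numbers. By \emph{the real case} we mean that they are real and $\lambda_1<\dots<\lambda_n$. Put $[n]=\{1,\dots,n\}$, and for $I\subset[n]$ put
\[
\eta_i=\sum_{j\geq1}x_j\lambda_i^j,\qquad \eta_I=\sum_{i\in I}\eta_i,\qquad \Delta_I=\prod_{i,j\in I,\ i<j}(\lambda_j-\lambda_i).
\]
Let $0\leq k\leq n$. An $n\times k$ matrix $A=(a_{iq})$ of rank $k$ represents its column span in $\Gr(k,n)$. We write $A_I$ for its maximal minor with rows $I$. The $(n,k)$ soliton of $A$ is the solution \cite{S,Kbook}
\[
\tau_A(x)=\sum_{|I|=k}\Delta_IA_I\,\ee^{\eta_I},\qquad u_A=2\partial_{x_1}^2\log\tau_A .
\]
It is the Wronskian in $x_1$ of the $k$ functions $\sum_ia_{iq}\ee^{\eta_i}$. For $k=0$ we set $\tau_A=1$.

We call $A$ \emph{nonnegative} if all $A_I\geq0$, and write $\Gr_{\geq0}(k,n)$ for the set of points so represented. In the real case a nonnegative $A$ has $\tau_A>0$ for real $x$, and we call its soliton \emph{regular}. The following fact is well known.

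\begin{Lemma}\label{plucker}
If $\sum_{|I|=k}p_I\Delta_I\ee^{\eta_I}$ is a nonzero solution of \eqref{KP}, then the $p_I$ are the maximal minors of a matrix of rank $k$.
\end{Lemma}
\begin{proof}
The pair $(I,J)$ contributes to the integrand of \eqref{KP} the rational factor $\prod_{i\in I}(\zeta-\lambda_i)/\prod_{j\in J}(\zeta-\lambda_j)$. We take residues at $\lambda_j$, $j\in J\setminus I$. For $|K|=k+1$ and $|K'|=k-1$ the coefficient of $\Delta_K\Delta_{K'}\ee^{\eta_K(x)+\eta_{K'}(x')}$ is then
\[
\sum_{j\in K\setminus K'}(-1)^{\#\{i\in K\,|\,i>j\}+\#\{i\in K'\,|\,i>j\}}\,p_{K\setminus\{j\}}\,p_{K'\cup\{j\}} .
\]
The exponentials are linearly independent, so these sums vanish. They are the Pl\"ucker relations.
\end{proof}

\subsection{Profiles}
For $0\leq j\leq n$ define
\begin{equation}\label{conn}
c_j(A)=\max_{A_I\neq0}|I\cap[j]|-\min_{A_I\neq0}|I\cap[j]| .
\end{equation}
The maximum is the rank of the first $j$ rows, and the minimum is $k$ minus the rank of the last $n-j$ rows. So $c_j(A)$ is the connectivity function of the matroid of $A$ at $[j]$. Clearly $c_j(A)\leq\min(j,n-j,k,n-k)$.

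\begin{Definition}
A \emph{profile} is a sequence $d=(d_0,\dots,d_n)$ of nonnegative integers with $d_0=d_n=0$ and $|d_j-d_{j-1}|\leq1$. We set $|d|=\sum_jd_j$ and
\[
\Gr^d(k,n)=\{A\,|\,c_j(A)\leq d_j\text{ for all }j\},\qquad \Gr^d_{\geq0}(k,n)=\Gr^d(k,n)\cap\Gr_{\geq0}(k,n).
\]
\end{Definition}

Both sets are compact. For an integer $0\leq a\leq n/2$ let $d^{(a)}_j=\min(j,n-j,a)$. Then
\begin{equation}\label{da}
|d^{(a)}|=a(n-a),\qquad \Gr^{d^{(a)}}(k,n)=\Gr(k,n)\quad\text{if }\min(k,n-k)\leq a .
\end{equation}

\section{Factorization along a fixed word}\label{s3}

Let $d$ be a profile and $g=|d|$. List the pairs of integers $(h,j)$ with $1\leq j<h\leq j+d_j$ in increasing order of $h$, and for equal $h$ in decreasing order of $j$. The second components form a sequence $(i_1,\dots,i_g)$, which we call the \emph{word} of $d$. The letter $j$ occurs $d_j$ times. For example, the word of $(0,1,2,1,0)$ is $(1,2,3,2)$.

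Let $E_j^+(t)$ be the $n\times n$ matrix which adds $t$ times row $j$ to row $j+1$. Let $E_j^-(t)$ be the one which adds $t$ times row $j+1$ to row $j$. We have
\begin{equation}\label{minor}
(E_j^+(t)A)_I=\begin{cases}A_I+tA_{(I\setminus\{j+1\})\cup\{j\}}&\text{if }j+1\in I,\ j\notin I,\\ A_I&\text{otherwise.}\end{cases}
\end{equation}
The same formula holds for $E_j^-(t)$ with $j$ and $j+1$ interchanged. In particular $E^\pm_j(t)$ preserves nonnegativity for $t\geq0$.

For $J\subset[n]$ let $Z_J$ be the matrix whose columns are the unit vectors indexed by $J$, in increasing order. We consider the products
\begin{equation}\label{product}
A=E_{i_g}^{\sigma_g}(t_g)\cdots E_{i_1}^{\sigma_1}(t_1)\,Z_J,\qquad J\subset[n],\quad \sigma_p\in\{+1,-1\}.
\end{equation}

\begin{Proposition}\label{factor}
For every $k$, each point of $\Gr^d(k,n)$ is a limit of products \eqref{product} with $t_p\in\C^*$. Each point of $\Gr^d_{\geq0}(k,n)$ is a limit of such products with $t_p>0$.
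\end{Proposition}

The proof removes one factor at a time by the next lemma. This is a form of Whitney's reduction \cite{W} and of the bridge removal of \cite[Section~7]{Lam}; see also \cite{P}. What we add is that, by using both signs, the word can be kept independent of $k$ and of the cell.

\begin{Lemma}\label{step}
Let $j<n$, and suppose that the rows $j,\dots,n$ of $A$ are linearly dependent. Then $A$ is a limit of matrices $E_j^+(t)A'$ such that $A'$ is obtained from $A$ by invertible operations on the rows $j$, $j+1$, and the rows $j+1,\dots,n$ of $A'$ are dependent. If $A$ is nonnegative, we can take $t\geq0$ and $A'$ nonnegative.
\end{Lemma}
\begin{proof}
Let $v_i$ be the rows of $A$. If $v_{j+1},\dots,v_n$ are dependent, take $t=0$ and $A'=A$. Otherwise $v_j=\sum_{i>j}\kappa_iv_i$. Replacing $A$ by $E_j^-(\delta)A$ with arbitrarily small $\delta>0$, we may assume $\kappa_{j+1}\neq0$. Then $t=1/\kappa_{j+1}$ and $A'=E_j^+(-t)A$ prove the first assertion.

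Suppose in addition that $A$ is nonnegative. Since $v_j\neq0$ and $v_{j+1}$ is in the span of the other rows, there is $S\subset[n]\setminus\{j,j+1\}$ with $A_{S\cup\{j\}}>0$. Let $t\geq0$ be the minimum of $A_{S\cup\{j+1\}}/A_{S\cup\{j\}}$ over all such $S$, and fix an $S$ attaining it. By \eqref{minor}, $A'=E_j^+(-t)A$ is nonnegative and
\[
A'_{S\cup\{j\}}>0,\qquad A'_{S\cup\{j+1\}}=0 .
\]
So the hyperplane $H$ spanned by the rows $v_s'$, $s\in S$, of $A'$ contains $v'_{j+1}$ and does not contain $v'_j$.

Assume that $v'_{j+1},\dots,v'_n$ are independent. Then $v_j'$ lies in their span, so $v'_r\notin H$ for some $r>j+1$. Moreover the expansion of $v'_{j+1}$ in the basis $\{v'_s\}_{s\in S}$ of $H$ involves some $s<j$. Put $R=S\setminus\{s\}$. Both $R\cup\{s\}$ and $R\cup\{j+1\}$ index bases of $H$. As $s<j<j+1<r$, the three-term Pl\"ucker relation reads
\[
A'_{R\cup\{s,j+1\}}A'_{R\cup\{j,r\}}=A'_{R\cup\{s,j\}}A'_{R\cup\{j+1,r\}}+A'_{R\cup\{s,r\}}A'_{R\cup\{j,j+1\}} .
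\]
The left side is zero and the right side is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{factor}]
Since limits are taken, we may allow $t_p=0$. We treat both assertions together by induction on $n$, the case $n=1$ being trivial.

For $A\in\Gr(k,n)$ let $A^*\in\Gr(n-k,n)$ be the point with $A^*_{[n]\setminus I}=A_I$. It is the orthogonal complement of $A$ with alternate coordinates negated. By \eqref{conn} and \eqref{minor}, this duality preserves nonnegativity and each $c_j$. It sends $Z_J$ to $Z_{[n]\setminus J}$, and $E_j^\pm(t)A$ to $E_j^\mp(t)A^*$. Hence the assertion for $A$ is equivalent to that for $A^*$.

The sequence $j+d_j$ is nondecreasing and ends with $n$. Let $\ell\geq1$ be the least index with $\ell+d_\ell=n$. Then $d'_j=\min(d_j,n-1-j)$, $0\leq j\leq n-1$, is a profile, and the word of $d$ is the word of $d'$ followed by $n-1,n-2,\dots,\ell$.

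Let $A\in\Gr^d(k,n)$. We have $c_{\ell-1}(A)\leq d_{\ell-1}\leq n-\ell$. Therefore, among the sets $I$ with $A_I\neq0$, there cannot be both one containing $\{\ell,\dots,n\}$ and one disjoint from it. Passing to $A^*$ if necessary, we may assume that none contains it. This means that the rows $\ell,\dots,n$ are dependent.

Apply Lemma~\ref{step} successively for $j=\ell,\dots,n-1$. We find that $A$ is a limit of matrices
\[
E^+_\ell(t'_\ell)E^+_{\ell+1}(t'_{\ell+1})\cdots E^+_{n-1}(t'_{n-1})A',
\]
where the last row of $A'$ is zero and $A'$ is obtained from $A$ by invertible operations on the rows $\ell,\dots,n$. For nonnegative $A$, the matrix $A'$ is nonnegative and all $t'_j\geq0$.

Delete the last row of $A'$. For $j<\ell$ the resulting matrix has $c_j=c_j(A)\leq d_j=d'_j$. For $j\geq\ell$ it has $c_j\leq n-1-j=d'_j$. So it belongs to $\Gr^{d'}(k,n-1)$, and the induction hypothesis completes the proof.
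\end{proof}

\section{The curves and their periods}\label{s4}

Fix a profile $d$ with $g=|d|\geq1$ and word $(i_1,\dots,i_g)$. For small $\eps>0$ and $p\in[g]$ set
\[
r_p=\eps^{g+1-p},\qquad \alpha_p=\lambda_{i_p}+r_p,\qquad \beta_p=\lambda_{i_p+1}-r_p,\qquad \rho=\eps^{g+1},\qquad \mu_p=\frac{\rho^2}{(\beta_p-\alpha_p)^2}.
\]
Define M\"obius transformations $\gamma_p$ and $\gamma_{-p}=\gamma_p^{-1}$ by
\[
\frac{\gamma_p\zeta-\beta_p}{\gamma_p\zeta-\alpha_p}=\mu_p\frac{\zeta-\beta_p}{\zeta-\alpha_p}.
\]
Let $D_p$ be the disc $|\zeta-\beta_p|\leq|\mu_p|^{1/2}|\zeta-\alpha_p|$, and define $D_{-p}$ by interchanging $\alpha_p$ and $\beta_p$. These discs lie within distance $2\rho$ of $\beta_p$ and $\alpha_p$ respectively. The $2g$ points $\alpha_p,\beta_p$ are at mutual distances at least $\eps^g$, so the discs are disjoint. Each $\gamma_s$ maps the exterior of $D_{-s}$ into $D_s$. Hence the $\gamma_p$ generate a Schottky group $\Gamma$.

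\begin{Definition}
$X_\eps$ is the Riemann surface of genus $g$ uniformized by $\Gamma$, with the base point $\zeta=\infty$ and the local coordinate $z=1/\zeta$.
\end{Definition}

In the real case the intervals $[\alpha_p,\beta_p]$ are nested or disjoint, and exactly $d_j$ of them lie between $\lambda_j$ and $\lambda_{j+1}$. Complex conjugation acts on $X_\eps$ with one oval for each of the $g+1$ regions which the corresponding non-crossing arcs cut out of the upper half plane. So $X_\eps$ is an M-curve.

Take the circles $\partial D_p$ as $a$-cycles. Let $\omega_p$ be the holomorphic differentials with $a$-periods $2\pi{\rm i}\delta_{pq}$, and let $B=(B_{pq})$ be the matrix of their $b$-periods. Let $W$ be the symmetric bidifferential with vanishing $a$-periods and a double pole of biresidue $1$ on the diagonal. When the series converge absolutely, one has the classical formulas \cite{Bu}, \cite[Chapter~5]{BBEIM}
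\begin{gather*}
\omega_p=\sum_{\gamma\in\Gamma/\langle\gamma_p\rangle}\Big(\frac1{\zeta-\gamma\beta_p}-\frac1{\zeta-\gamma\alpha_p}\Big)\dd\zeta,\qquad
W=\sum_{\gamma\in\Gamma}\frac{\gamma'(\zeta')\,\dd\zeta\,\dd\zeta'}{(\zeta-\gamma\zeta')^2},\\
\exp B_{pq}=\prod_{\gamma\in\langle\gamma_p\rangle\backslash\Gamma/\langle\gamma_q\rangle}C_{pq}(\gamma),\qquad
C_{pq}(\gamma)=\frac{(\beta_p-\gamma\beta_q)(\alpha_p-\gamma\alpha_q)}{(\beta_p-\gamma\alpha_q)(\alpha_p-\gamma\beta_q)},
\end{gather*}
where $C_{pp}(1)$ is to be read as $\mu_p$. By changing the $b$-cycles we can add to $B$ any symmetric matrix with entries in $2\pi{\rm i}\Z$.

\begin{Lemma}\label{series}
For small $\eps$ these series converge absolutely, and $\exp B_{pq}=C_{pq}(1)(1+O(\eps))$. On a fixed neighborhood of $z=z'=0$ we have, uniformly,
\[
\omega_p=\dd\log\frac{1-\lambda_{i_p+1}z}{1-\lambda_{i_p}z}+O(\eps)\,\dd z,\qquad W=\Big(\frac1{(z-z')^2}+O(\eps)\Big)\dd z\,\dd z' .
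\]
\end{Lemma}
\begin{proof}
We have $\gamma_p'(\zeta)=\mu_p(\gamma_p\zeta-\alpha_p)^2/(\zeta-\alpha_p)^2$. So $|\gamma_p'(\zeta)|\leq4\rho^2/|\zeta-\alpha_p|^2$ outside $D_{-p}$, and similarly for $\gamma_{-p}$. It follows that $|\gamma_s'|\leq16\eps^2$ on every disc other than $D_{-s}$.

Let $\gamma=\gamma_{s_l}\cdots\gamma_{s_1}$ be a reduced word with $l\geq1$ and $s_1\neq\pm q$. Then $\gamma\alpha_q$ and $\gamma\beta_q$ both lie in $D_{s_l}$, and
\[
|\gamma\beta_q-\gamma\alpha_q|\leq4\rho\,(16\eps^2)^{l-1}.
\]
There are at most $(2g)^l$ words of length $l$, so the sum of these distances is $O(\rho)$. If also $s_l\neq\pm p$, then $D_{s_l}$ is at distance at least $\eps^g/2$ from $\alpha_p$ and $\beta_p$. Hence $C_{pq}(\gamma)=1+O(\eps^{-g}|\gamma\beta_q-\gamma\alpha_q|)$. This proves the estimate for $B$.

For $|\zeta|\geq1+\max_i|\lambda_i|$, the terms $\gamma\neq1$ of $\omega_p$ add up to $O(\rho|\zeta|^{-2})\dd\zeta=O(\rho)\dd z$. For $\zeta'$ in the same region, a reduced word of length $l$ has $|\gamma'(\zeta')|=O\big(\rho^2|\zeta'|^{-2}(16\eps^2)^{l-1}\big)$. So the terms $\gamma\neq1$ of $W$ add up to $O(\rho^2)\dd z\,\dd z'$. The terms $\gamma=1$ give the stated main terms, because $r_p\leq\eps$.
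\end{proof}

For $m\in\Z^g$ define linear forms and a positive definite quadratic form by
\[
N_i(p)=\sum_{q\leq p}m_q(\delta_{i,i_q+1}-\delta_{i,i_q}),\qquad N_i=N_i(g),\qquad
Q(m)=\sum_{p=1}^g\Big(2p\,m_p^2+\sum_{i=1}^nN_i(p)^2\Big).
\]
Note that $\sum_iN_i(p)=0$. For $i<j$ fix a value $L_{ij}=L_{ji}$ of $\log(\lambda_j-\lambda_i)$, real in the real case.

\begin{Proposition}\label{period}
The $b$-cycles can be chosen so that
\begin{equation}\label{B}
{}^tmBm=Q(m)\log\eps+\sum_{i\neq j}L_{ij}N_iN_j+O\big(\eps|m|^2\big).
\end{equation}
In the real case $B$ is then real.
\end{Proposition}
\begin{proof}
Consider first the real case. Each $C_{pq}(1)$ is positive, since the intervals do not interlace. The other factors $C_{pq}(\gamma)$ are real and close to $1$. So $B$ can be taken real.

Put the charge $m_p$ at $\beta_p$ and the charge $-m_p$ at $\alpha_p$, and write $s_y$ for the charge at the point $y$. By Lemma~\ref{series},
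\[
{}^tmBm=2\log\rho\sum_pm_p^2+\sum_{y\neq y'}s_ys_{y'}\log|y-y'|+O\big(\eps|m|^2\big),
\]
the sum being over ordered pairs. The total charge near $\lambda_i$ is $N_i$. Hence the pairs lying near two different $\lambda_i$ contribute $\sum_{i\neq j}L_{ij}N_iN_j$, up to the error term.

Two points near the same $\lambda_i$, with indices $p<q$, are at distance $r_q(1+O(\eps))$. Write $N(q)=(N_i(q))_i$ and $N(0)=0$. Up to the error term these pairs contribute
\[
\sum_q2\big(N(q)-N(q-1)\big)\cdot N(q-1)\log r_q=\sum_q\big(|N(q)|^2-|N(q-1)|^2-2m_q^2\big)(g+1-q)\log\eps .
\]
Summing by parts and adding $2(g+1)\log\eps\sum_qm_q^2$, we get $Q(m)\log\eps$.

For complex $\lambda_i$, each $C_{pq}(1)$ is still the product of a sign, a power of $\eps$, a Laurent monomial in the $\lambda_j-\lambda_i$ $(i<j)$, and $1+O(\eps)$. The sign and the exponents do not depend on $\{\lambda_i\}$, so they are those of the real case. Thus the entries of $B$ are given by \eqref{B} modulo $2\pi{\rm i}$, and we adjust the $b$-cycles.
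\end{proof}

The form $Q$ comes from a graph $G$ with vertices $(i,p)\in[n]\times[g]$ and one further vertex $\ast$. Its edges are
\[
(i,p)\to(i,p+1)\ \ (p<g),\qquad (i,g)\to\ast,\qquad (i_p,p)\to(i_p+1,p).
\]
Let these edges carry the flows $N_i(p)$, $N_i(g)$ and $m_p$ respectively. This identifies $\Z^g$ with the group of integer circulations on $G$. With the lengths $1$, $1$ and $2p$ on the three kinds of edges,
\begin{equation}\label{Qgraph}
Q(m)=\sum_{\text{edges}}(\text{length})\,(\text{flow})^2 .
\end{equation}

\begin{Remark}
As $\eps\to0$, $X_\eps$ degenerates to a nodal curve with rational components, whose dual graph is $G$ up to the contraction of unstable components. The vertex $\ast$ is the $\zeta$-sphere, and the vertex $(i,p)$ is the sphere with coordinate $(\zeta-\lambda_i)/r_p$. We shall not use this description.
\end{Remark}

\section{Theta function solution}\label{s5}

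Define $U_j=(U_{jp})_p\in\C^g$, $V_{jl}$ and $\theta$ by
\begin{gather*}
\omega_p=-\sum_{j\geq1}U_{jp}z^{j-1}\dd z,\qquad W=\Big(\frac1{(z-z')^2}+\sum_{j,l\geq1}V_{jl}z^{j-1}z'^{\,l-1}\Big)\dd z\,\dd z',\\
\theta(e)=\sum_{m\in\Z^g}w(m),\qquad w(m)=\exp\Big(\tfrac12\,{}^tmBm+{}^tm\,e\Big).
\end{gather*}
For any compact Riemann surface with a base point and a local coordinate, and any $e\in\C^g$, the function
\begin{equation}\label{tau}
\tau(x;e)=\exp\Big(\tfrac12\sum_{j,l}V_{jl}x_jx_l\Big)\,\theta\Big(\sum_jx_jU_j+e\Big)
\end{equation}
solves \eqref{KP} \cite{Kr,KNTY}; compare \cite[Section~6]{N}. The vector $e$ represents the class of the divisor. Replacing $e$ by $e+Bm$, $m\in\Z^g$, is a gauge transformation. Up to a gauge transformation, replacing $x$ by $x+x^0$ is the same as replacing $e$ by $e+\sum_jx_j^0U_j$.

We write $\tau_\eps(x;e)$ for the solution on $X_\eps$, and $u_\eps(x;e)=2\partial_{x_1}^2\log\tau_\eps(x;e)$. In the real case $B$, $U_j$ and $V_{jl}$ are real, so $\tau_\eps(x;e)>0$ for real $x$ and $e$. These are the real regular solutions of Dubrovin and Natanzon \cite{DN}. They are parametrized by the torus $\R^g/B\Z^g$.

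Lemma~\ref{series} and Cauchy's estimates give $V_{jl}=O(\eps)$ and ${}^tmU_j=\sum_iN_i\lambda_i^j+O(\eps|m|)$. Hence
\begin{equation}\label{expand}
\tau_\eps(x;e)=\ee^{O(\eps)}\sum_{m\in\Z^g}w(m)\exp\Big(\sum_iN_i\eta_i+O(\eps|m|)\Big),
\end{equation}
where the error terms are independent of $e$ and locally uniform in $x\in\C^M$ for each $M$.

\section{Degeneration}\label{s6}

For a product \eqref{product} the divisor can be given explicitly.

\begin{Proposition}\label{explicit}
Let $A$ be the matrix \eqref{product} with $t_p\in\C^*$. Define $e=e(\eps)$ by requiring, for all $m\in\Z^g$,
\[
{}^tm\,e=\log\eps\sum_{p=1}^g\Big(\sum_{i\in J}N_i(p)-p\,\sigma_pm_p\Big)+\sum_{p=1}^g\sigma_pm_p\log t_p+\sum_{i\in J}\sum_{j\neq i}L_{ij}N_j .
\]
Then
\[
\Delta_J\,\ee^{\eta_J}\,\tau_\eps(x;e)=\tau_A(x)+O(\eps).
\]
In the real case, if all $t_p>0$, then $e$ can be taken real.
\end{Proposition}
\begin{proof}
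Let $\chi\in\{0,1\}^n$ be the indicator vector of $J$. Put $K_i(p)=\chi_i+N_i(p)$ and $K_i=K_i(g)$. From \eqref{B} and $\sum_iN_i(p)=0$ we obtain
\[
w(m)=\eps^{P(m)}\prod_pt_p^{\sigma_pm_p}\,\exp\Big(\tfrac12\sum_{i\neq j}L_{ij}(K_iK_j-\chi_i\chi_j)+O\big(\eps|m|^2\big)\Big),
\]
where
\[
P(m)=\sum_pp\,m_p(m_p-\sigma_p)+\tfrac12\sum_p\sum_iK_i(p)\big(K_i(p)-1\big).
\]
The number $P(m)$ is a nonnegative integer. The quadratic part of $P$ is positive definite, so for some $c>0$ we have $P(m)\geq1+c|m|^2$ for all but finitely many $m$. The other factors in a term of \eqref{expand} are bounded by $\exp(C(1+|m|^2))$. Hence the terms with $P(m)>0$ add up to $O(\eps)$.

We have $P(m)=0$ if and only if each $m_p$ is $0$ or $\sigma_p$ and each $(K_i(p))_i$ is the indicator vector of a set $I_p$. Such $m$ correspond bijectively to the sequences $J=I_0,I_1,\dots,I_g$ in which each step is of one of the following kinds:
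\begin{itemize}\itemsep=0pt
\item $I_p=I_{p-1}$;
\item $\sigma_p=+1$, and $i_p\in I_{p-1}$ is replaced by $i_p+1\notin I_{p-1}$;
\item $\sigma_p=-1$, and $i_p+1\in I_{p-1}$ is replaced by $i_p\notin I_{p-1}$.
\end{itemize}
The corresponding term of \eqref{expand} is
\[
\frac{\Delta_{I_g}}{\Delta_J}\,\ee^{\eta_{I_g}-\eta_J}\prod_{p:\ I_p\neq I_{p-1}}t_p+O(\eps).
\]
By \eqref{minor}, the sum of the last product over all sequences with $I_g=I$ equals $A_I$.
\end{proof}

\begin{Theorem}\label{main}
For every $k$ and every $A\in\Gr^d(k,n)$ there are $e(\eps)\in\C^g$ such that suitable gauge transforms of $\tau_\eps(x;e(\eps))$ converge to $\tau_A(x)$ as $\eps\to0$. In the real case, if $A\in\Gr^d_{\geq0}(k,n)$, then $e(\eps)$ can be taken in $\R^g$.

In particular, for $d=d^{(\lfloor n/2\rfloor)}$ the curves $X_\eps$ of genus $\lfloor n^2/4\rfloor$ yield all $(n,k)$ solitons for all $k$.
\end{Theorem}
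\begin{proof}
Let ${\cal T}_\eps$ be the set of all gauge transforms of all $\tau_\eps(\,\cdot\,;e)$. For the second assertion use only real $e$. The function $\operatorname{dist}(\,\cdot\,,{\cal T}_\eps)$ is $1$-Lipschitz, and $\tau_A$ depends continuously on the matrix $A$. So the set of points $A$ with $\operatorname{dist}(\tau_A,{\cal T}_\eps)\to0$ is closed in $\Gr(k,n)$. By Proposition~\ref{explicit} it contains the products \eqref{product}, with $t_p>0$ for the second assertion. Now apply Proposition~\ref{factor}. The last assertion follows from \eqref{da}.
\end{proof}

\begin{Remark}
Take $n=4$ and the word $(1,2,3,2)$, so that $g=4$. For $J=\{1,3\}$ and $\sigma=(+,-,+,+)$ we find
\[
(A_{12},A_{13},A_{14},A_{23},A_{24},A_{34})=(t_2,\ 1+t_2t_4,\ t_3,\ t_1,\ t_1t_3,\ t_1t_3t_4).
\]
For $t_p>0$ this runs through all points of $\Gr(2,4)$ with positive minors. On the same curves, $J=\{1\}$ with $\sigma=(+,+,+,+)$ does the same for $\Gr(1,4)$, and $J=\{2,3,4\}$ with $\sigma=(-,-,-,-)$ for $\Gr(3,4)$.
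\end{Remark}

\section{Regular solutions}\label{s7}

In this section we are in the real case, and we show that real $e$ produce no other limits. We regard $u_\eps$ and $u_A$ as functions of $(x_1,x_2,x_3)\in\R^3$. Fix a metric on $C^\infty(\R^3)$ for the locally uniform convergence of all derivatives, and consider the compact sets
\[
{\cal U}_\eps=\{u_\eps(\,\cdot\,;e)\,|\,e\in\R^g\},\qquad {\cal S}_d=\bigcup_{k=0}^n\big\{u_A\,\big|\,A\in\Gr^d_{\geq0}(k,n)\big\}.
\]

\begin{Theorem}\label{haus}
The Hausdorff distance between ${\cal U}_\eps$ and ${\cal S}_d$ tends to $0$ as $\eps\to0$.
\end{Theorem}
\begin{proof}
By Theorem~\ref{main}, $\operatorname{dist}(u,{\cal U}_\eps)\to0$ for each $u\in{\cal S}_d$. This is uniform in $u$ by compactness. It remains to take any sequence of pairs $(\eps,e)$ with $\eps\to0$, $e\in\R^g$, and to find a subsequence along which $u_\eps(\,\cdot\,;e)$ converges to an element of ${\cal S}_d$.

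Translating $e$ by $B\Z^g$, we may assume that $w(m)\leq w(0)=1$ for all $m$. Taking for $m$ the unit vectors and their negatives, we get $|e_p|\leq\frac12|B_{pp}|=O(|\log\eps|)$. By \eqref{B} there is then $c>0$ with $w(m)\leq\eps^{c|m|^2}$ outside a finite set of $m$ independent of $\eps$. Pass to a subsequence along which each $w(m)$ has a limit $w_0(m)$. The set ${\cal D}=\{m\,|\,w_0(m)>0\}$ is finite and contains $0$. By \eqref{expand},
\[
\tau_\eps(x;e)\longrightarrow\tau_0(x)=\sum_{m\in{\cal D}}w_0(m)\exp\Big(\sum_iN_i\eta_i\Big).
\]

We claim that the flows of any $m,m'\in{\cal D}$ differ by at most $1$ on every edge of $G$. This is the known property of the Delaunay sets of a graph, due to Mumford (see \cite[Section~18]{Nam} and \cite{I2}), and we verify it in our setting. Suppose that the circulation $f=m-m'$ has absolute value at least $2$ on some edge. This edge lies on a simple cycle all of whose edges are traversed in the direction of a nonzero flow of $f$. Let $h\in\Z^g$ be the unit circulation along the cycle. For the bilinear form of $Q$, formula \eqref{Qgraph} gives
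\[
Q(f,h)-Q(h,h)=\sum_{\text{edges of the cycle}}(\text{length})\,\big(|\text{flow of }f|-1\big)\geq1 .
\]
By \eqref{B} it follows that
\[
w(m-h)\,w(m'+h)=w(m)\,w(m')\exp\big({}^thBh-{}^tfBh\big)\longrightarrow\infty .
\]
This contradicts $w\leq1$, and the claim is proved.

Since $0\in{\cal D}$, each $N_i$ takes its values on ${\cal D}$ in $\{0,1\}$ or in $\{-1,0\}$. Let $J$ be the set of $i$ for which $-1$ occurs, $\chi$ its indicator vector, and $k=|J|$. For $m\in{\cal D}$ the vector $(\chi_i+N_i)_i$ is the indicator vector of a set $I(m)$ with $k$ elements. Thus
\[
\ee^{\eta_J}\tau_0=\sum_{|I|=k}p_I\Delta_I\ee^{\eta_I},\qquad p_I\geq0,
\]
where $p_I>0$ exactly for the sets $I=I(m)$. This function solves \eqref{KP}. By Lemma~\ref{plucker} it equals $\tau_A$ for a nonnegative $A$.

Finally,
\[
|I(m)\cap[j]|=|J\cap[j]|-\sum_{p:\ i_p=j}m_p .
\]
The sum has $d_j$ terms, each of which varies by at most $1$ on ${\cal D}$. Hence $c_j(A)\leq d_j$. As $\tau_0>0$ for real $x$, we conclude that $u_\eps(\,\cdot\,;e)\to u_A\in{\cal S}_d$.
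\end{proof}

\begin{Corollary}\label{single}
For every $\delta>0$ there is a real regular quasi-periodic solution $u$ of genus $|d|$ with the following properties.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] Every element of ${\cal S}_d$ is within $\delta$ of a translate $u(x_1+s,x_2,x_3)$, $s\in\R$.
\item[$(ii)$] Every translate of $u$ by a vector of $\R^3$ is within $\delta$ of an element of ${\cal S}_d$.
\end{enumerate}
For $d=d^{(\lfloor n/2\rfloor)}$ the genus is $\lfloor n^2/4\rfloor$, and ${\cal S}_d$ consists of all regular solitons with the parameters $\lambda_1,\dots,\lambda_n$.
\end{Corollary}
\begin{proof}
Move the base point of $X_\eps$ to $z=z_0\in[0,\eps]$ and use the local coordinate $z-z_0$. This does not change $B$, and by Lemma~\ref{series} the estimate \eqref{expand} still holds. So Theorem~\ref{haus} is valid for any choice of $z_0=z_0(\eps)$.

For $0\neq m\in\Z^g$, the number ${}^tmB^{-1}U_1$ is the value at $z_0$ of a nonzero holomorphic differential divided by $\dd z$. Hence, for $z_0$ outside a countable set, the entries of $B^{-1}U_1$ are linearly independent over ${\mathbb Q}$. By Kronecker's theorem the line $\R U_1$ is then dense in $\R^g/B\Z^g$. So the $x_1$-translates of $u=u_\eps(\,\cdot\,;0)$ are dense in ${\cal U}_\eps$, and all its translates belong to ${\cal U}_\eps$. It suffices to take $\eps$ small.
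\end{proof}

\section{Minimality of the genus}\label{s8}

For any curve, base point and local coordinate, the restriction of $u$ to the $x_1$-axis has the form $2\partial_y^2\log\theta(yU+e)+c$ by \eqref{tau}. Here $\theta$, $U$ and $c$ do not depend on the divisor. We need nothing more than this.

\begin{Theorem}\label{bound}
Let $\theta_\nu$, $\nu=1,2,\dots$, be Riemann theta functions in $g$ variables, and let $U^{(\nu)}\in\C^g$, $c^{(\nu)}\in\C$. Let $\Sigma$ be the set of $A\in\Gr(k,n)$ with $\tau_A(0)\neq0$ for which there are $e_\nu\in\C^g$, $\theta_\nu(e_\nu)\neq0$, such that
\[
2\partial_y^2\log\theta_\nu\big(yU^{(\nu)}+e_\nu\big)+c^{(\nu)}\longrightarrow u_A(y,0,0,\dots)
\]
in each Taylor coefficient at $y=0$. Then the Zariski closure of $\Sigma$ has dimension at most $g$.
\end{Theorem}
\begin{proof}
We first show that $u_A(y,0,\dots)$ determines $A$ up to finitely many choices. The Wronskian $\tau_A(y,0,\dots)$ depends linearly on the Pl\"ucker coordinates and is never identically zero. So it defines a finite morphism from $\Gr(k,n)$ to a projective space. If $A$ and $A'$ give the same $u(y,0,\dots)$, their Wronskians differ by a factor $C\ee^{\kappa y}$. The number $\kappa$ is a difference of two sums $\sum_{i\in I}\lambda_i$, so it has only finitely many possible values. This proves the assertion.

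The functions $\varphi_r(A)=\partial_{x_1}^ru_A(0)$ are regular on the open set $\tau_A(0)\neq0$. By the Noetherian property there is $M$ such that $\varphi_r(A)=\varphi_r(A')$ for $r<M$ implies the same for all $r$. Hence the map $(\varphi_0,\dots,\varphi_{M-1})$ has finite fibers. Let $Y$ be an irreducible component of the Zariski closure of $\Sigma$, of dimension $h$. Then $h$ of the functions $\varphi_0,\dots,\varphi_{M-1}$ are algebraically independent on $Y$.

Fix $s\geq1$. Let $F_1,\dots,F_T$ be the monomials of degree at most $s$ in these $h$ functions, so that $T=\binom{s+h}{h}$. Since $\Sigma\cap Y$ is Zariski dense in $Y$, there are $A^1,\dots,A^T\in\Sigma$ with $\det\big(F_i(A^j)\big)\neq0$.

Now replace each $\varphi_r$ by the $r$-th derivative at $y=0$ of $2\partial_y^2\log\theta_\nu(yU^{(\nu)}+e)+c^{(\nu)}$. The $F_i$ become functions of $e$. By the definition of $\Sigma$ and the nonvanishing of the determinant, they are linearly independent for large $\nu$. They are abelian functions with poles of order at most $s(M+1)$ along the theta divisor, and the space of such functions has dimension $(s(M+1))^g$. Therefore
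\[
\binom{s+h}{h}\leq\big(s(M+1)\big)^g\qquad\text{for all }s\geq1,
\]
which forces $h\leq g$.
\end{proof}

To apply this we need the dimension of $\Gr^d_{\geq0}(k,n)$. The matrices in the next proof represent lattice path matroids \cite{BdM}.

\begin{Lemma}\label{dim}
Let $k_0$ be the number of $i$ with $d_i>d_{i-1}$. If $k_0\leq k\leq n-k_0$, the Zariski closure of $\Gr^d_{\geq0}(k,n)$ has dimension $|d|$.
\end{Lemma}
\begin{proof}
The dimension is at most $|d|$ by Theorems~\ref{main} and~\ref{bound}, applied in the real case.

For the converse, choose $k-k_0$ of the $n-2k_0$ indices with $d_i=d_{i-1}$. Let $s_1<\dots<s_k$ be these indices together with those where $d_i>d_{i-1}$. Let $s'_1<\dots<s'_k$ be the same indices together with those where $d_i<d_{i-1}$. Then
\[
\#\{q\,|\,s_q\leq j\}-\#\{q\,|\,s'_q\leq j\}=d_j .
\]
Hence $s_q\leq s'_q$ and $\sum_q(s'_q-s_q)=|d|$.

Consider the matrices with $a_{iq}=0$ unless $s_q\leq i\leq s'_q$, with $a_{s_q,q}=1$, and with the remaining $|d|$ entries nonzero. The $q$-th column is the only vector of the column span which is supported in $[s_q,s'_q]$ and has the entry $1$ at $s_q$. So different matrices give different points of $\Gr(k,n)$. The minor with rows $j_1<\dots<j_k$ vanishes unless $s_q\leq j_q\leq s'_q$ for all $q$, and therefore $c_j(A)\leq d_j$.

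Take $a_{iq}=T^{(i-s_q)q}$ for $s_q\leq i\leq s'_q$, with $T$ large. In each of the remaining minors the diagonal term dominates, so these minors are positive. They stay positive on an open subset of $\R^{|d|}$, which is Zariski dense in $\C^{|d|}$. The lemma follows.
\end{proof}

We say that a sequence of curves, with base points and local coordinates, \emph{yields} a soliton if the soliton is the limit of the solutions for some choice of divisors. The limit may be taken in the sense of Theorem~\ref{main} or, for regular solitons, in $C^\infty(\R^3)$.

\begin{Corollary}\label{optimal}\quad
\begin{enumerate}\itemsep=0pt
\item[$(i)$] A sequence of curves of genus $g$ which yields all $(n,k)$ solitons, or in the real case all regular ones, has $g\geq k(n-k)$. If it does so for all $k$, then $g\geq\lfloor n^2/4\rfloor$.
\item[$(ii)$] In the real case, a sequence of curves of genus $g$ which yields all elements of ${\cal S}_d$ has $g\geq|d|$. For sufficiently small $\delta$ the genus in Corollary~$\ref{single}$ cannot be lowered.
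\item[$(iii)$] For each $1\leq g\leq\lfloor n^2/4\rfloor$ there is a profile $d$ with $|d|=g$ having the following property. The curves $X_\eps$ yield all $(n,k)$ solitons for each $k$ with $k(n-k)\leq g$, and they yield a set of the maximal dimension $g$ for every other $k$.
\end{enumerate}
\end{Corollary}
\begin{proof}
By \eqref{da} and Lemma~\ref{dim}, $\Gr_{\geq0}(k,n)$ is Zariski dense in $\Gr(k,n)$. So (i) follows from Theorem~\ref{bound}.

The first part of (ii) follows from Theorem~\ref{bound} and Lemma~\ref{dim} with $k=k_0$. If Corollary~\ref{single}(i) held in smaller genus for arbitrarily small $\delta$, a subsequence of the curves would have a constant genus less than $|d|$ and would yield all of ${\cal S}_d$. This is impossible by the first part.

For (iii), let $a\leq n/2$ be the largest integer with $a(n-a)\leq g$, and put $r=g-a(n-a)$. Either $r=0$ or $0<r<n-2a-1$. Define $d$ by adding $1$ to $d^{(a)}_j$ for $a<j\leq a+r$. It is a profile with $|d|=g$ and $k_0\leq a+1$. If $k(n-k)\leq g$, then $\min(k,n-k)\leq a$, and so $\Gr^d(k,n)=\Gr(k,n)$. Otherwise $a+1\leq k\leq n-a-1$ and Lemma~\ref{dim} applies. Theorem~\ref{main} completes the proof.
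\end{proof}

\begin{Remark}
These bounds concern a family of curves which is fixed before the soliton is chosen. An individual soliton may be reached in smaller genus, as the hyperelliptic solitons of \cite{Ab,N} show. By Corollary~\ref{optimal}(i), the family of \cite{N} cannot yield all $(n,k)$ solitons for any $2\leq k\leq n-2$, whatever divisors are used. Note also that the converse statement in Theorem~\ref{haus} is proved only for real $e$. For complex $e$ the leading terms of \eqref{expand} may cancel, and we do not classify the limits which then arise.
\end{Remark}

\end{document}
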